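\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\sfa{sf}
\allowdisplaybreaks

\title{Asymptotic enumeration of directed ordered acyclic graphs with any prescribed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed ordered acyclic graph (DOAG) is an unlabelled acyclic digraph in which the sources, and the out-edges of each vertex, are totally ordered. P\'epin and Viola found the asymptotic number of DOAGs with $n$ vertices and asked what happens when the number $m$ of edges is prescribed as well.

We give an asymptotic equivalent on the whole range $0\le m\le\binom n2$. It is a sum of positive saddle-point terms built from the zeros of the deformed exponential function. It reduces to one term for dense graphs, and to closed forms at both ends of the range. We recover the equivalent of P\'epin and Viola, and show that the number of edges missing from a uniform DOAG is asymptotically Poisson with mean $n$.
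\end{abstract}

\section{Introduction}

When the repeated subtrees of an ordered tree are stored only once, the result is a directed acyclic graph (DAG) whose vertices remember the order of their children. Directed ordered acyclic graphs (DOAGs) were introduced in~\cite{GPV} to model such structures. A uniform DOAG with $n$ vertices is almost complete, whereas the graphs met in applications are not. One therefore wants to know the number $D_{n,m}$ of DOAGs with $n$ vertices and $m$ edges.

\subsection{Background on DAGs and DOAGs}

\paragraph{Counting}
Robinson~\cite{Rob} counted labelled DAGs by inclusion-exclusion over their sources. Liskovets~\cite{Lis} adapted this to acyclic automata, and Priez~\cite{Pri} related these to generalised parking functions. The latter are counted by Gon\v carov polynomials~\cite{KY}, which are volumes of Pitman--Stanley polytopes~\cite{PS}. For DOAGs, recurrences and random samplers are given in~\cite{GPV,PV}.

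\paragraph{Asymptotics}
Write $\sfa(n)=\prod_{i\le n}i!$. P\'epin and Viola~\cite{PV} proved that the number of DOAGs with $n$ vertices satisfies
\begin{equation}\label{eq:PV}
D_n\sim c_0\,n^{-1/2}e^{n-1}\sfa(n-1),\qquad c_0\approx0.4967,
\end{equation}
and that the mean number of edges is $\binom n2-O(n)$. They left open the estimation of $D_{n,m}$ when both parameters grow, and the law of the number of edges. We know of no later progress on either question.

For labelled DAGs, the dense case was settled in~\cite{BRRW,BR} and the sparse case in~\cite{DPRRW}, in both cases through the deformed exponential function. Classes with ordered children lead instead to walks with time-dependent weights. This is the origin of the stretched exponentials of~\cite{EFW}. For tree-child networks, such estimates have just been turned into equivalents~\cite{MS,Pons}.

\subsection{Contributions}

Theorem~\ref{thm:main} gives an equivalent of $D_{n,m}$ as $m\to\infty$, with no restriction on $n$. Theorem~\ref{thm:closed} covers bounded $m$ and evaluates the formula in three ranges. For example, if $z=\binom n2-m=O(n)$, then
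\[
D_{n,m}\sim\mathcal C(z/n)\,n^{-z/(2n)}\,\sfa(n-1)\,\frac{n^z}{z!}
\]
for a continuous function $\mathcal C$ with $e\,\mathcal C(1)=c_0$. This is a local form of~\eqref{eq:PV}. At the other end, for $m\le(1-\epsilon)n$,
\[
D_{n,m}\sim\Bigl(1-\frac mn\Bigr)\binom{m+n-1}{m}\,\mathrm{Bell}_m\;e^{-m\varpi/n},\qquad\varpi e^{\varpi}=m .
\]

We first express the edge polynomial of DOAGs through Pitman--Stanley volumes, using the ideas of~\cite{Rob,Lis,KY,PS}. These volumes count walks in a slowly varying linear potential. The main work is to estimate them uniformly in the edge weight (Theorem~\ref{thm:a}). Following the leading eigenvector of a slowly varying operator is the classical adiabatic approximation. It is also the strategy of~\cite{MS}, through an Airy semigroup; see~\cite{ISV} for a constant potential. Our potential ranges from order $1/n$ to order $\log n$ and beyond. We control it by total positivity and by identities between the zeros of the deformed exponential.

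\subsection{Outline of the paper}

Section~\ref{sec:def} gives the exact enumeration and Section~\ref{sec:results} states the results. Section~\ref{sec:const} studies walks in a constant potential, and Section~\ref{sec:var} lets the potential vary. Section~\ref{sec:llt} extracts coefficients, and Section~\ref{sec:closed} derives the closed forms. The letters $C,c$ denote positive constants that may change from line to line, and $a\gg b$ means $a/b\to\infty$.

\section{Definition and path encoding}\label{sec:def}

\begin{definition}
A DOAG is a finite simple acyclic digraph with a total order on its sources and a total order on the out-edges of each vertex, considered up to isomorphism.
\end{definition}

We give each edge a weight $u>0$ and \emph{always write $N=1/u$ and $\Lambda=\log N$}. The ordered lists of distinct targets among $i$ vertices have total weight
\[
v_i=\sum_{d}i(i-1)\cdots(i-d+1)\,u^d=1+iu\,v_{i-1}=\int_0^\infty(1+ut)^ie^{-t}\,dt .
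\]
Put $\delta_0=1$ and, for $i\ge1$,
\[
\delta_i=v_i-v_{i-1},\qquad q_i=\delta_{i-1}/\delta_i,\qquad g_i=v_i/\delta_i .
\]
Let $d_j$ be the number of derangements of $j$ points, and let
\[
a_k=a_k(u)=\operatorname{Vol}\{0\le x_1\le\dots\le x_k:\ x_i\le v_{i-1}\text{ for all }i\}.
\]

\subsection{Decomposition by sources}

\begin{lemma}\label{lem:exact}
We have $\displaystyle\sum_mD_{n,m}u^m=\sum_{k=0}^n\frac{d_{n-k}}{(n-k)!}\,t_k(u)$, where $t_k=v_k^{\,n-k}a_k$.
\end{lemma}

\begin{proof}
For $x\ge v_n$, split the simplex $0\le x_1\le\dots\le x_n\le x$ according to the first violated constraint. This gives the polynomial identity
\begin{equation}\label{eq:gon}
\sum_{k=0}^na_k\frac{(x-v_k)^{n-k}}{(n-k)!}=\frac{x^n}{n!}.
\end{equation}
Let $k!\,a'_k$ be the total weight of the labelled DAGs on $k$ vertices with ordered out-edges. Those on $n$ vertices with $j=n-k$ marked sources have total weight $n!\,v_k^ja'_k/j!$. By inclusion-exclusion, $a'$ satisfies~\eqref{eq:gon} at $x=0$, so $a'=a$.

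A graph with $J$ sources has $J!=\sum_j\binom Jjd_j$ orderings of its sources. Finally, a DOAG has a canonical vertex order~\cite[Section~2]{PV}, hence exactly $n!$ labellings.
\end{proof}

We also view $a_k$ as a function of an arbitrary increasing positive sequence $(v_i)$. It is nondecreasing in each $v_i$. For $v_i=b+i\delta$ it equals $b(b+k\delta)^{k-1}/k!$, by~\eqref{eq:gon} and Abel's identity. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Pre}, $\log a_k$ is concave in $(v_i)$. It is also concave in $(\log v_i)$, as one sees by integrating in the variables $\log x_i$.

\subsection{The encoding}

Let $r_i$ count the coordinates lying in $(v_{i-1},v_i]$, with $v_{-1}=0$, and put $\ell_i=r_0+\dots+r_{i-1}-i$. The constraints say that $\ell_i\ge0$ and $\ell_0=\ell_k=0$. Summing over these \emph{paths},
\begin{equation}\label{eq:paths}
a_k=\sum_{\text{paths}}\ \prod_{i<k}\frac{\delta_i^{r_i}}{r_i!}.
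\end{equation}
Let $\PP_k$ be the corresponding probability on paths. For any sequence $(c_i)$,
\begin{equation}\label{eq:parts}
\sum_{i<k}(r_i-1)c_i=-\sum_{0<i<k}\ell_i(c_i-c_{i-1}).
\end{equation}
Define matrices indexed by $\ell,\ell'\ge0$, and row vectors, by
\[
T_q(\ell,\ell')=\frac{q^{\ell'}}{(\ell'-\ell+1)!},\qquad f_i=e_0T_{q_1}\cdots T_{q_i},\qquad W_i=f_i(0).
\]
Here $e_0$ is the indicator of $0$, and $1/s!=0$ for $s<0$. By~\eqref{eq:parts}, $a_k=W_k\prod_{i<k}\delta_i$.

\begin{lemma}\label{lem:q}
We have $q_1=N$, $q_2=N/(N+2)$, $g_1=N+1$ and $q_{i+1}=N/(i+g_i)$. The sequence $(g_i)$ is nonincreasing, and
\begin{equation}\label{eq:slow}
0\le\log(q_i/q_{i+1})\le\min\bigl(u,(1-q_i)^2\bigr)\qquad(i\ge2).
\end{equation}
For $1\le i<N$, the number $\theta_i=i+g_i-N$ satisfies $2\le\theta_i\le2/(1-i/N)$. It tends to $4$ when $i\sim N/2\to\infty$.
\end{lemma}

\begin{proof}
The recurrence for $v_i$ gives $\delta_{i+1}=u(i\delta_i+v_i)$, which is the formula for $q_{i+1}$. The integral shows that $(v_i)$ is log-convex, so $(g_i)$ is nonincreasing. Hence $1/q_{i+2}-1/q_{i+1}\le u$.

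Let $X$ have density proportional to $t(1+ut)^{i-1}e^{-t}$ on $(0,\infty)$. Then $1/q_{i+1}=1+u\,\EE X$, so $\theta_i=\EE X$, and $q_{i+1}/q_{i+2}-1=q_{i+1}^2\Var(uX)$. A log-concave density on the half-line has $\Var X\le(\EE X)^2$, and~\eqref{eq:slow} follows. The claims on $\theta_i$ come from $1\le(1+ut)^{i-1}\le e^{iut}$, by comparison with Gamma densities and by dominated convergence.
\end{proof}

In particular $q_i\le N/i$. For $2\le i\le3N/4$ we have $\delta_i\asymp1-q_i\asymp1/N$.

\section{Asymptotic results}\label{sec:results}

For $0<q<1$, the deformed exponential $F(z)=\sum_jq^{\binom j2}(-z)^j/j!$ satisfies $F'(z)=-F(qz)$. It is entire of order zero, and its zeros $\rho=\rho_1<\rho_2<\cdots$ are positive and simple~\cite{MFB,Ise}. Set
\begin{gather*}
G(z)=\frac{F(z)}{1-z/\rho}=\prod_{j\ge2}\Bigl(1-\frac z{\rho_j}\Bigr),\qquad x_j=\frac{\rho_j}\rho-1,\qquad S_r=\sum_{j\ge2}x_j^{-r},\qquad\lambda(q)=\frac1{(1-q)\rho},\\
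b(q)=\frac{qS_1}{1-q}-\frac{S_1^2+S_2}2-\frac q{(1-q)^2},\qquad B(q)=\frac1{G(\rho)}\exp\int_0^qb(y)\frac{dy}y .
\end{gather*}
Let $k_0=\lfloor N/2\rfloor$ and $k_1=\lfloor N/2+N^{0.7}\rfloor+2$. For $k\ge2$, with $q=q_k$ and $\alpha=((1-q)g_k-1)q^{-k}$, put
\[
\tilde a_k=\Bigl(\frac{\delta_k}{1-q}\Bigr)^kq^{\binom{k+1}2}\,[z^k]\frac{F(-\alpha z)}{F(z)},\qquad
\Pi_k=B(q_k)\prod_{i=0}^{k-1}\delta_i\prod_{i=2}^k\lambda(q_i).
\]

\begin{theorem}[The polynomials $a_k$]\label{thm:a}
The limit $K(u)=\lim_ka_k/\Pi_k$ exists and is positive. Define $A_k(u)=\tilde a_k$ for $k\le k_1$, and $A_k(u)=K(u)\Pi_k$ for $k>k_1$. Then
\[
a_k(u)\sim A_k(u)\qquad\text{as }k\to\infty,\text{ uniformly in }u\in(0,\infty).
\]
Moreover, as $u\to0$,
\begin{align}
K(u)&\sim\frac{(\delta_k\lambda(q))^k\,q^{\binom{k+1}2}F(-\alpha\rho)}{G(\rho)\,\Pi_k}&&\text{with }k=k_1,\ q=q_{k_1},\label{eq:K}\\
a_k&\sim\Bigl(1-\frac k{g_k}\Bigr)\frac{v_k^k}{k!}&&\text{uniformly for }1\le k\le(\tfrac12-\epsilon)N.\label{eq:abel}
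\end{align}
\end{theorem}

Let $\gamma(x)=x^xe^{-x}/\Gamma(x+1)$. Thus $\gamma\le1$, $\gamma(0)=1$, and $\gamma(x)\sim(2\pi x)^{-1/2}$ at infinity. Put
\[
s_k^2(u)=\Bigl(u\frac d{du}\Bigr)^2\log\Bigl(v_k^{\,n-k}\prod_{i<k}\delta_i\Bigr).
\]

\begin{theorem}[Number of DOAGs with $n$ vertices and $m$ edges]\label{thm:main}
Let $u_k$ be any point at which $\Phi_k(u)=u^{-m}v_k(u)^{n-k}A_k(u)$ is within a factor $1+1/n$ of its infimum over $u>0$. As $m\to\infty$, uniformly in $n$ such that $\binom n2\ge m$,
\[
D_{n,m}\sim\sum_k\frac{d_{n-k}}{(n-k)!}\;\gamma\bigl(s_k^2(u_k)\bigr)\,\Phi_k(u_k).
\]
The sum is over the integers $k$ with $\frac13\log m\le k\le n$ and $\binom{n-k}2\le\binom n2-m$.
\end{theorem}

\begin{theorem}[Closed forms and parameters]\label{thm:closed}
Fix $\epsilon>0$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $0\le m\le(1-\epsilon)n$, with $\varpi e^\varpi=m$ and $\mathrm{Bell}_m$ the Bell number,
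\[
D_{n,m}\sim\Bigl(1-\frac mn\Bigr)\binom{m+n-1}m\mathrm{Bell}_m\,e^{-m\varpi/n}.
\]
\item[(b)] Suppose $m/\binom n2\to(1-q)^2$ with $0\le q<1$, and set $\rho(0)=1$. With $N=1/u_n$,
\[
D_{n,m}\sim\gamma\bigl(N(n-N)\bigr)\,\Phi_n(u_n)\sum_{j\ge0}\frac{d_j}{j!}\rho(q)^jq^{\binom j2}.
\]
\item[(c)] There is a continuous positive function $\mathcal C$ on $[0,\infty)$, with $\mathcal C(0)=1$ and $e\,\mathcal C(1)=c_0$, such that for $z=\binom n2-m=O(n)$,
\[
D_{n,m}\sim\mathcal C(z/n)\,n^{-z/(2n)}\sfa(n-1)\,n^z/z!.
\]
For a uniform DOAG with $n$ vertices, the total variation distance between the law of $z$ and the Poisson law of mean $n$ tends to $0$.
\item[(d)] If $m\to\infty$ and $m\le(1-\epsilon)n\log n$, a uniform DOAG with $n$ vertices and $m$ edges has $(1+o(1))\,m/\log m$ non-sources, in probability.
\end{enumerate}
\end{theorem}

\section{Paths in a constant potential}\label{sec:const}

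\subsection{The leading eigenvector}

Fix $0<q<1$ and write $T=T_q$ and $\omega=\omega(q)=(1-q)^{-1/3}$. Let
\[
\phi_z(\ell)=((1-q)z)^\ell q^{\binom\ell2}F(q^{\ell+1}z),\qquad\phi=\phi_\rho>0,\qquad Q(\ell,\ell')=\frac{T(\ell,\ell')\phi(\ell')}{\lambda\phi(\ell)}.
\]

\begin{lemma}\label{lem:const}
\begin{enumerate}
\item[(i)] We have $T\phi=\lambda\phi$. The function $\lambda$ is nondecreasing, and $e^{1-C/\omega^2}\le\lambda\le e$. Also $S_1\le q\omega^3$ and $S_2\le C\omega^4$.
\item[(ii)] The Markov kernel $Q$ has a stationary law $\eta$, with $\eta(0)=\phi(0)/G(\rho)$, and
\[
|Q^t(\ell,0)/\eta(0)-1|\le C\omega^5\exp(C\ell/\omega-ct/\omega^2).
\]
\item[(iii)] The function $\psi=q\frac d{dq}\log\phi$ satisfies $|\psi(\ell)|\le C(\ell+\omega^3)^2$ and $\sum_\ell\eta(\ell)\psi(\ell)=b(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w=(1-q)z$. Then $q^\ell\phi_z(\ell)=w^\ell(-1)^{\ell+1}F^{(\ell+1)}(z)$. Taylor's formula for $F^{(\ell)}(z-w)$ gives
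\begin{equation}\label{eq:res}
(I-wT)\phi_z=F(z)e_0,\qquad\text{hence}\qquad\sum_tw^tT^t(\ell,0)=\frac{\phi_z(\ell)}{F(z)}.
\end{equation}
So $T\phi=\lambda\phi$ and $\lambda=\lim T^t(0,0)^{1/t}$. It follows that $\lambda$ is nondecreasing and lies in $[1,e]$.

The matrix $T_1/e$ is the kernel of the walk with steps $\mathrm{Poisson}(1)-1$, killed below $0$. Take $H=\lceil\omega\rceil$ large. By Donsker's theorem on blocks of $H^2$ steps, this walk stays in $[0,H]$ and is back at $0$ at time $t$ with probability at least $c_He^{-Ct/H^2}$. Thus $\lambda\ge e\,q^He^{-C/H^2}$, which is the lower bound.

Let $y_j=(1-q)/x_j$. Evaluating $F'(z)=-F(qz)$ and its logarithmic derivative at $\rho$ gives
\[
\lambda=\prod_{j\ge2}(1+y_j),\qquad2\sum_{j\ge2}y_j=q\Bigl(1+\sum_{j\ge2}\frac{y_j}{1+y_j}\Bigr).
\]
The second identity gives $\sum y_j\le q$. Since $y/(1+y)\le y-y^2/2$ on $[0,1]$, it also gives
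\[
\sum y_j^2\le2\Bigl(1-\sum y_j\Bigr)\le2(1-\log\lambda)\le C/\omega^2.
\]
These are the bounds on $S_1$ and $S_2$. In particular $x_2\ge c/\omega^2$.

(ii) With $a=q^{\ell+1}$, equation~\eqref{eq:res} reads
\[
\sum_t\zeta^tQ^t(\ell,0)=\frac{\phi(0)}{G(\rho)}\cdot\frac{\zeta^\ell}{1-\zeta}\cdot\frac{1-a\zeta}{1-a}\prod_{j\ge2}\frac{1+(1-a)\zeta/(1+x_j-\zeta)}{1+(1-a)/x_j}.
\]
Take $\beta=c/\omega^2\le\min(1,x_2/2)$. On the circle $|\zeta|=1+\beta$ the product has modulus at most $\exp(2\beta(1-a)(S_1+S_2))\le\exp(C(\ell+1)/\omega)$. Cauchy's formula, with the residue at $\zeta=1$, gives the estimate. The chain is irreducible and $Q^t(0,0)$ has a positive limit, so $\eta$ exists.

(iii) Let $\pi=\pi_q=\eta/\phi$, so that $\pi T=\lambda\pi$. It is the limit of the log-concave vectors $e_0T^t/(\lambda^t\phi(0))$, so it grows at most exponentially. As $\phi_z$ decays like $q^{\binom\ell2}$, the pairings below converge. Pairing~\eqref{eq:res} with $\pi$ gives
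\begin{equation}\label{eq:pair}
\langle\pi,\phi_z\rangle=G(z)/G(\rho).
\end{equation}
The equation $q\partial_qF=z^2F''/2$ gives $q\rho'/\rho=S_1$. With $\mathsf D=z\partial_z$, termwise differentiation of the series for $\phi_z$ gives
\begin{equation}\label{eq:heat}
q\frac{d\phi}{dq}(\ell)=\Bigl[\bigl(\tfrac12\mathsf D(\mathsf D+1)+S_1\mathsf D\bigr)\phi_z(\ell)\Bigr]_{z=\rho}-\frac{\ell\,\phi(\ell)}{1-q}.
\end{equation}
The product formula for $F$ gives $|\mathsf D\log\phi_z|\le\ell+2\omega^3$ and $|\mathsf D^2\log\phi_z|\le C\omega^6$ at $z=\rho$. This bounds $\psi$.

Differentiating $T\phi=\lambda\phi$ shows that $\eta$ has mean $q\lambda'/\lambda=q/(1-q)-S_1$. Now pair~\eqref{eq:heat} with $\pi$ and use~\eqref{eq:pair}. Since $zG'/G=-S_1$ and $z^2G''/G=S_1^2-S_2$ at $\rho$, the result is $b(q)$.
\end{proof}

As $q\to0$ we have $\lambda(q)=1+q/2+O(q^2)$. By (i), also $b(q)=O(q)$ and $B(q)=1+O(q)$.

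\subsection{Monotonicity}

For nonnegative sequences, write $f\preceq f'$ if $f(x)f'(y)\ge f(y)f'(x)$ whenever $x<y$. After normalisation, this implies stochastic domination. The matrices $T_q$ are totally positive of order two. Multiplying by $T_q$ on either side therefore preserves $\preceq$ (see~\cite{Kar}), and the result increases with $q$ in this order. It also preserves log-concavity, so every $f_i$ is log-concave.

\begin{lemma}\label{lem:order}
For $i\ge2$ and $q\le q_i$, we have $\pi_q\preceq f_iT_q^t\preceq f_i\preceq f_{i-1}$ for all $t\ge0$, and $W_{i+1}\ge\lambda(q_i)W_i$. Any product of matrices $T_q$ with $q<1$, applied to $e_0$ or to some $\phi$, gives a column vector $\chi\preceq(\ell+1)_{\ell\ge0}$.
\end{lemma}

\begin{proof}
We have $f_1(\ell)=N^\ell/(\ell+1)!$ and $f_2(\ell)=q_2^\ell((N+1)^{\ell+2}-1)/(N(\ell+2)!)$. Thus $f_2(\ell+1)/f_2(\ell)\le N/(\ell+3)$, and $f_2\preceq f_1$. As the $q_i$ decrease, induction gives $f_i\preceq f_{i-1}$, and then $f_iT_q\preceq f_{i-1}T_{q_i}=f_i$.

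Iterating, $e_0T_q^t\preceq f_iT_q^t\preceq f_i$. Letting $t\to\infty$ gives $\pi_q\preceq f_i$, and multiplying by $T_q^t$ gives $\pi_q\preceq f_iT_q^t$. Next,
\[
W_{i+1}/W_i=1+f_i(1)/f_i(0)\ge1+\pi_{q_i}(1)/\pi_{q_i}(0)=\lambda(q_i).
\]
Finally, $(\ell+1)$ is an eigenvector of $T_1$, and $\phi$ is a limit of multiples of $T_q^te_0$.
\end{proof}

\section{Paths in a slowly varying potential}\label{sec:var}

This section proves Theorem~\ref{thm:a}. Informally, the path starts high, reaches the axis near time $N/2$, and is then locally stationary. In Lemmas~\ref{lem:init} to~\ref{lem:adia}, $N$ is large.

\subsection{First bounds}

\begin{lemma}\label{lem:init}
For $1\le i\le k\le k_0$, we have $W_i/W_k\le CNe^{-(k-i)}\exp(-c(k-i)^3/N^2)$. For $i\ge k_0$, we have $\|f_i\|_1\le N^2W_i$.
\end{lemma}

\begin{proof}
The convex sequence $(v_t)_{t\le i}$ lies between the line $v_i-(i-t)\delta_i$ and the constant $v_i$. For $i\le k_0$, Lemma~\ref{lem:q} gives $g_i-i\ge N-2i+2$. Hence
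\begin{equation}\label{eq:sandwich}
\frac2{N+1}\frac{v_i^i}{i!}\le\Bigl(1-\frac i{g_i}\Bigr)\frac{v_i^i}{i!}\le a_i\le\frac{v_i^i}{i!}.
\end{equation}
Let $U_i=v_i^i/(i!\,e^i\prod_{t<i}\delta_t)$ and $x=(i+1)/g_i$. Since $v_{i+1}/v_i\ge1+1/g_i$,
\[
\log(U_{i+1}/U_i)\ge x-1-\log x-C/N\ge c(1-2i/N)^2-C/N .
\]
Summing over $i$ and using~\eqref{eq:sandwich} proves the first claim.

By Lemma~\ref{lem:order}, it suffices to prove the second for $i=k_0$, where $g_i\le i+10$. Dropping the constraint that the path stays nonnegative gives $f_i(\ell)\delta_i^\ell\prod_{t<i}\delta_t\le v_i^{i+\ell}/(i+\ell)!$. By~\eqref{eq:sandwich}, $f_i(\ell)/W_i\le N\prod_{t=1}^\ell\frac{i+10}{i+t}$. The sum over $\ell$ is $O(N^{3/2})$.
\end{proof}

Given $k_1\le p\le N^4$, put
\[
\omega=\omega(q_p),\qquad L=\lceil\omega^2\Lambda^3\rceil,\qquad h=\min(u,\omega^{-6}).
\]
Then $\omega^3\le N$ and $\omega^5h\le N^{-1/6}$. So $p-2L\ge k_0$. By~\eqref{eq:slow}, for $p-2L\le i\le p$ we have $\log(q_i/q_{i+1})\le h$ and $1-q_i\sim1-q_{p+1}\sim\omega^{-3}$.

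\begin{lemma}\label{lem:tail}
If $i\ge p-L$ and $\chi\preceq(\ell+1)$, the law proportional to $f_i\chi$ gives mass at most $Ne^{-cy/\omega}$ to $[y,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}, we may take $i=p-L$ and $\chi=\ell+1$. Let $X_t$ have law $f_t/\|f_t\|_1$, and let $q_*=q_{i-L}$. For $i-L\le t<i$,
\[
\|f_{t+1}\|_1\le e\|f_t\|_1\,\EE q_*^{(X_t-1)_+}\le e\|f_t\|_1\,\EE q_*^{(X_i-1)_+}.
\]
On the other hand, $\|f_i\|_1\ge W_i\ge\lambda(q_p)^LN^{-2}\|f_{i-L}\|_1$ by Lemmas~\ref{lem:order} and~\ref{lem:init}. So $\EE q_*^{(X_i-1)_+}\ge e^{-C/\omega^2}$.

As $q_*\le e^{-c/\omega^3}$, this implies $\PP(X_i\ge C\omega)\le1-c$. The tail of $X_i$ is log-concave, so $\PP(X_i\ge y)\le Ce^{-cy/\omega}$. Weighting by $\ell+1$ costs a factor $O(\omega)$.
\end{proof}

The lemma applies to the law of $\ell_i$ under $\PP_k$. Take $p=k_1$ for large $N$, and use $f_i\preceq f_1$ for bounded $N$. This gives, for \emph{all} $N$ and $k_1\le i\le k$,
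\begin{equation}\label{eq:tail}
\PP_k(\ell_i\ge y)\le C(1+N)\exp\bigl(-cy/(1+N)^{1/3}\bigr).
\end{equation}

\subsection{Reaching the axis}

\begin{lemma}\label{lem:entr}
As $N\to\infty$, $a_k\sim\tilde a_k$ uniformly for $2\le k\le k_1$. Moreover~\eqref{eq:abel} holds, and for $k=k_1$,
\[
[z^k]\,F(-\alpha z)/F(z)\sim\rho^{-k}F(-\alpha\rho)/G(\rho).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a geometric boundary.} Let $q=q_k$ and $\tilde v_i=v_k-\delta_k(1-q^{k-i})/(1-q)$. This equals $\beta(\alpha+q^{-i})$ with $\beta=\delta_kq^k/(1-q)$. Write~\eqref{eq:gon} for $\tilde v$ at $x=\alpha\beta$ and multiply by $q^{\binom n2}$. The volumes for $\tilde v$, multiplied by $q^{\binom n2}$, then have generating function $F(-\alpha\beta z)/F(\beta z)$. So the $k$-th volume is $\tilde a_k$.

By Lemma~\ref{lem:q}, $0\le\tilde v_i-v_i\le C(k-i)^3/N^3$. The derivative of $a_k$ in $v_i$ is the volume of the face $x_{i+1}=v_i$. Hence $\delta_i\,\partial\log a_k/\partial v_i=\PP_k(\ell_i=\ell_{i+1}=0)$. By monotonicity and concavity,
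\begin{equation}\label{eq:press}
0\le\log\frac{\tilde a_k}{a_k}\le\frac C{N^2}\sum_{t=0}^{k-1}(t+1)^3\,\PP_k(\ell_{k-t}=0).
\end{equation}

\emph{Step 2: contact probabilities.} Put $i=k-t$. We have $\pi_q\preceq f_i$ and $T_q^te_0\preceq T_{q_{i+1}}\cdots T_{q_k}e_0$. Therefore $\PP_k(\ell_i=0)\le Q^t(0,0)$. The right side is nonincreasing in $t$, because $e_0\preceq e_0T_q$. It is at most $\lambda^{-t}T_1^t(0,0)=\lambda^{-t}(t+1)^{t-1}/t!$. Using this bound at time $\min(t,\lceil\omega(q)^2\rceil)$ gives
\[
\PP_k(\ell_i=0)\le C\bigl((t+1)^{-3/2}+1/N\bigr).
\]
So the terms $t\le N^{0.72}$ contribute $O(N^{-0.12})$ to~\eqref{eq:press}.

For larger $t$, let $k'=\min(k,k_0)$. Lemmas~\ref{lem:const} and~\ref{lem:order} give $W_k\ge W_{k'}e^{k-k'}\exp(-CN^{1/30})$. By Lemma~\ref{lem:init},
\[
\PP_k(\ell_i=0)\le e^tW_i/W_k\le CN\exp(CN^{1/30}-cN^{0.16}).
\]
Hence $a_k\sim\tilde a_k$.

\emph{Step 3: an affine boundary.} Let $k\le(\frac12-\epsilon)N$. The line $v'_i=v_k-(k-i)\delta_k$ has volume $a'_k=(1-k/g_k)v_k^k/k!$. With $t=k-i$, we have $0\le v_i-v'_i\le Ct^2/N^2$. Abel's formula for the volume of a face gives
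\[
\delta_k\frac{\partial\log a'_k}{\partial v'_i}=\frac{\PP(\mathrm{Bin}(k,t/g_k)=t)}{t(1-t/g_k)}\le Ce^{-ct},
\]
since $k/g_k\le1-2\epsilon$. Concavity gives $0\le\log(a_k/a'_k)\le C/N$.

\emph{Step 4: the first pole.} Let $k=k_1$ and $\beta'=1-q$. Then $\beta'\sim4/N$ and $\alpha\to e^2$. By the product formula, the coefficient in the statement equals $\rho^{-k}F(-\alpha\rho)G(\rho)^{-1}\PP(X+X'\le k)$, where $X$ and $X'$ are independent and as follows.

The variable $X$ is a sum of independent geometric variables of means $1/x_j$. So $\EE X\le1/\beta'$ and $\Var X=S_1+S_2=O(N^{4/3})$. The variable $X'$ is a sum of independent Bernoulli variables, with generating function $F(-\alpha\rho\zeta)/F(-\alpha\rho)$. Its mean $x$ satisfies $x=\alpha\rho\,\EE q^{X'}\le\alpha\rho e^{-\beta'x}$, that is,
\[
\beta'x\,e^{\beta'x}\le\alpha/\lambda=(\beta'g_k-1)\,e^{\beta'k-1}\bigl(1+O(N^{-2/3})\bigr).
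\]
As $g_k\le k-N^{0.7}$, we get $x\le k-1/\beta'-cN^{0.7}$. Also $\Var X'\le x$. Chebyshev's inequality now gives $\PP(X+X'\le k)\to1$.
\end{proof}

\subsection{Following the eigenvector}

\begin{lemma}\label{lem:adia}
As $N\to\infty$, $a_k/\Pi_k\sim a_{k_1}/\Pi_{k_1}$ uniformly for $k_1\le k\le N^4$.
\end{lemma}

\begin{proof}
Fix $k_1\le p\le N^4$ and $q\in[q_{p+1},q_p]$. The objects $\phi,\pi,\eta,Q,\psi$ refer to this $q$. Put $H=\omega\Lambda^2$ and $\varepsilon=\Lambda^8\omega^5h$, so that $N^{-2}\le\varepsilon\le\Lambda^8N^{-1/6}$.

Let $\PP$ be the law on paths $(\ell_0=0,\ell_1,\dots,\ell_p)$ with weight $\phi(\ell_p)\prod_tT_{q_t}(\ell_{t-1},\ell_t)$. Its total weight is $Z_p(q)=\langle f_p,\phi\rangle$. Let $\xi\propto f_p\phi$ be the law of $\ell_p$. By Lemma~\ref{lem:order}, $\xi Q^t/\eta$ is a nondecreasing function for every $t\ge0$, and Lemma~\ref{lem:tail} applies to $\xi Q^t$ and to $\eta$.

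\emph{Step 1: $\xi$ is close to $\eta$.} Let $\PP'$ be obtained from $\PP$ by replacing $q_t$ with $q$ for $p-L<t\le p$. Under $\PP'$, the height $\ell_{p-L}$ has law proportional to $f_{p-L}\phi$, and the path then evolves according to $Q$. Lemmas~\ref{lem:tail} and~\ref{lem:const}(ii) give
\[
\PP'(\ell_p=0)\ge(1-N^{-50})\eta(0).
\]
The density $d\PP/d\PP'$ is proportional to $e^\Xi$, where $\Xi=\sum_{p-L<t\le p}\ell_t\log(q_t/q)\ge0$. Consider the event that all these $\ell_t$ are at most $H$. It has $\PP$-probability at least $1-N^{-50}$, and on it $\Xi\le CL^2hH\le C\varepsilon$. Therefore $\EE'e^\Xi\le1+C\varepsilon$, and $\xi(0)\ge(1-C\varepsilon)\eta(0)$. Since $\xi/\eta$ is nondecreasing,
\begin{equation}\label{eq:close}
\xi\ge(1-C\varepsilon)\eta\quad\text{pointwise},\qquad\xi(0)\le\eta(0).
\end{equation}
So every $\xi Q^t$ is within $C\varepsilon$ of $\eta$ in total variation. In the same way, Lemmas~\ref{lem:tail} and~\ref{lem:const}(ii) give $\xi Q^L\ge(1-N^{-50})\eta$.

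\emph{Step 2: varying $q$.} We have $q\frac d{dq}\log Z_p(q)=\langle\xi,\psi\rangle$. Differentiating $T_q^L\phi=\lambda^L\phi$ shows that $\psi-Q^L\psi-\sum_{t=1}^LQ^t\ell$ is a constant function. By Lemma~\ref{lem:const}(iii),
\[
\langle\xi,\psi\rangle-b(q)=\sum_{t=1}^L\langle\xi Q^t-\eta,\ell\rangle+\langle\xi Q^L-\eta,\psi\rangle=O(\varepsilon LH).
\]
For the last estimate, use Step~1 on $[0,H]$ and Lemma~\ref{lem:tail} above $H$, together with the polynomial bound on $\psi$.

\emph{Step 3: summation.} We have $Z_{p+1}(q_{p+1})=\lambda(q_{p+1})Z_p(q_{p+1})$. By Step~2,
\[
\log\frac{Z_{p+1}(q_{p+1})}{Z_p(q_p)}=\log\lambda(q_{p+1})+\int_{q_p}^{q_{p+1}}\bigl(b(q)+O(\varepsilon LH)\bigr)\frac{dq}q .
\]
For $p\le N^4$ we have $q_p\ge N^{-4}$. So the errors add up to at most
\[
C\Lambda^{13}\int_{N^{-4}}^1\min\bigl(u(1-q)^{-8/3},(1-q)^{-2/3}\bigr)\frac{dq}q=O(\Lambda^{13}N^{-1/6}).
\]
Finally, take $q=q_p$ in~\eqref{eq:close}. This gives $W_p=\xi(0)Z_p(q_p)/\phi(0)\sim Z_p(q_p)/G(\rho(q_p))$. Use this at $p=k_1$ and at $p=k$.
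\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $N$ be arbitrary and $y_k=f_k(1)/f_k(0)=W_{k+1}/W_k-1$. Log-concavity gives $f_{k-1}(2)\le y_{k-1}^2f_{k-1}(0)$, and hence $q_k/2\le y_k\le q_k(1/2+y_{k-1})$. As $y_k\le y_1=N/2$ and $q_k\le N/k$,
\begin{equation}\label{eq:far}
W_{k+1}/W_k=1+q_k/2+O\bigl((1+N)^3/k^2\bigr)\qquad(k\ge3).
\end{equation}
Compare this with the expansions of $\lambda$ and $B$ at $0$. The limit $K(u)$ exists, and for $k\ge3+2N$,
\[
\log(a_k/\Pi_k)=\log K(u)+O\bigl((1+N)^3/k\bigr).
\]
This proves the equivalence for bounded $N$, and for $k\ge N^4-1$ when $N\to\infty$. Lemma~\ref{lem:adia} extends it down to $k_1$. Lemma~\ref{lem:entr} covers $k\le k_1$ and gives~\eqref{eq:K} and~\eqref{eq:abel}.
\end{proof}

\section{Prescribing the number of edges}\label{sec:llt}

Write $j=n-k$. The polynomial $t_k$ has nonnegative coefficients and degree $m_k=\binom n2-\binom j2$. Let $M$ have generating function $t_k(uz)/t_k(u)$. Let $V_i$ and $\Delta_i$ be defined in the same way from $v_i$ and $\delta_i$. Denote their means by $w_i,\mu_i$ and their variances by $\sigma_i^2,\tau_i^2$.

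By~\eqref{eq:paths}, $M$ is obtained by drawing a path from $\PP_k$, and then adding $j$ copies of $V_k$ and $r_i$ copies of each $\Delta_i$, all independent. Put
\[
Y=\sum_{i<k}r_i\mu_i,\qquad\Sigma'=\sum_{i<k}r_i\tau_i^2,\qquad\Sigma=\sum_{i<k}\tau_i^2 .
\]
Given the path, $M$ has mean $jw_k+Y$ and variance $j\sigma_k^2+\Sigma'$. Note that $s^2:=s_k^2(u)=j\sigma_k^2+\Sigma$.

\subsection{The out-degrees}

We use the following standard facts about an integer variable $X$ with a log-concave law.
\begin{itemize}
\item $\max_x\PP(X=x)\le C(1+\Var X)^{-1/2}$ and $\EE|X-\EE X|^3\le C\Var X\,(1+\sqrt{\Var X})$.
\item If $X\ge0$, then $\Var X\le\EE X(1+\EE X)$. If moreover $x!\,\PP(X=x)$ is log-concave, then $\Var X\le\EE X$.
\item Independent sums are log-concave, and asymptotic normality of log-concave laws implies the local limit theorem~\cite{Ben}.
\end{itemize}

The variable $i-V_i$ is $\mathrm{Poisson}(N)$ conditioned to be at most $i$. For $i\ge1$, $\Delta_i$ is the size-biased version of $V_i$. So both are log-concave, and
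\[
g_i=i/w_i,\qquad w_i\ge i-N,\qquad\mu_i\le2w_i+1,\qquad\sigma_i^2,\tau_i^2\le N.
\]
Comparing likelihood ratios gives couplings with $0\le V_i-V_{i-1}\le1$ and $0\le\Delta_i-\Delta_{i-1}\le1$. In particular $\mu_i$ is nondecreasing and $|\tau_i-\tau_{i-1}|\le1$.

Let $\nu_i=\sqrt N+(N-i)_+$ and $\bar c_i=N^2/\nu_i^2$, a nondecreasing sequence bounded by $N$. Successive probabilities of $V_i$ have ratio $(i-d)/N$. When $N/2\le i\le N+O(\sqrt N)$, they are therefore comparable for $d=O(N/\nu_i)$ and decay geometrically on that scale. When $i<N$, $V_i$ is dominated by a geometric variable of ratio $i/N$. Hence, for $N\ge1$ and $1\le i\le N+O(\sqrt N)$,
\begin{equation}\label{eq:deg}
w_i\asymp i/\nu_i,\qquad\sigma_i^2\asymp w_iN/\nu_i,\qquad\mu_i\le CN/\nu_i,\qquad\tau_i^2\le C\bar c_i .
\end{equation}
Here $\tau_i^2\asymp\bar c_i$ if $i\ge N/2$ and $N$ is large. Also $\mu_i\le2N/(N-i)$ for $i<N$. If $i-N\gg1+\sqrt N$, the conditioning and the size-biasing are negligible, and $\sigma_i^2\sim\tau_i^2\sim N$.

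\begin{lemma}\label{lem:var}
For real numbers $c_i$, let $\hat c_i=v_i^{-1}\sum_{t\le i}\delta_tc_t$. Under $\PP_k$,
\[
\Var\sum_{i<k}r_ic_i\le\sum_{0<i<k}\EE r_i\,(1-1/g_i)(c_i-\hat c_{i-1})^2 .
\]
For $c_i=\mu_i$, the coefficient $\kappa_i$ of $\EE r_i$ is $O(\bar c_i)$. It is $o(N)$ when $i-N\gg1+\sqrt N$.
\end{lemma}

\begin{proof}
Replace $v_i$ by $v_ie^{t\hat c_i}$. At $t=0$ we have $\delta_i'=\delta_ic_i$ and $\delta_i''=v_i\hat c_i^2-v_{i-1}\hat c_{i-1}^2$. Since $\log a_k$ is concave in $t$, equation~\eqref{eq:paths} gives
\[
\Var\sum r_ic_i+\sum\EE r_i\,(\delta_i''/\delta_i-c_i^2)\le0 ,
\]
which is the inequality.

For $c=\mu$ we have $\hat c_i=w_i$ and $\mu_i-w_{i-1}=g_i(w_i-w_{i-1})\in[0,g_i]$. So $\kappa_i\le\mu_i^2$ always, and $\kappa_i\le g_i(g_i-1)\le Ni/(i-N)^2$ for $i>N$. Also $\kappa_1\le N$. Together with~\eqref{eq:deg}, these bounds give the last two claims.
\end{proof}

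\subsection{A local limit theorem}

We consider sequences $(n,k,u)$ with $k\to\infty$ in one of three regimes:
\begin{itemize}
\item[(A)] $k-N\gg1+\sqrt N$;
\item[(B)] $N\to\infty$, $k\le N+O(\sqrt N)$ and $\nu_k\le N^{0.6}$;
\item[(C)] $k<N$, $\nu_k>N^{0.6}$ and $jw_k\gg k$.
\end{itemize}

\begin{lemma}\label{lem:llt}
In (A) we have $s^2\sim N(n-N)$. In (B) and (C) we have $s\to\infty$. In any of these regimes, if $s\to\infty$, then uniformly in $x$,
\[
s\sqrt{2\pi}\;\PP(M=x)=\exp\bigl(-(x-\EE M)^2/2s^2\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
We check three properties:
\begin{enumerate}
\item[(1)] $\Var Y=o(s^2)$;
\item[(2)] $\Sigma'=\Sigma+o(s^2)$ outside an event of probability $o((1+\Sigma)^{-1/2})$;
\item[(3)] $\sigma_k^2$ and all the $\tau_i^2$, $i<k$, are $o(s^2)$.
\end{enumerate}
They suffice. Outside the exceptional event, Lyapunov's theorem and log-concavity give a local limit theorem conditionally on the path, and by (1) its centre is $\EE M+o(s)$ in probability. On the exceptional event, the conditional probability of $M=x$ is $O((1+j\sigma_k^2)^{-1/2})$, so this event contributes $o(1/s)$.

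\emph{Regime (A).} Let $I=\lceil N+\sqrt{(k-N)(1+\sqrt N)}\,\rceil$. For $i\ge I$ we have $\tau_i^2\sim N$ and $\kappa_i=o(N)$, and $\sum_{I\le i<k}r_i=k-I-\ell_I$. By~\eqref{eq:parts},
\[
\sum_{i<I}r_i\bar c_i\le N\ell_I+\sum_{i<I}\bar c_i=N\ell_I+o(N(k-N)).
\]
By~\eqref{eq:tail}, $\EE\ell_I=o(k-N)$, and $\PP_k(\ell_I>I-N)$ is smaller than every power of $1/(k-N)$. So $\Sigma\sim N(k-N)$, and (1) to (3) follow from Lemma~\ref{lem:var}.

\emph{Regime (B).} Here $\Sigma\asymp N^2/\nu_k\ge N^{1.4}$, which gives (3). For $c=\mu$ and $c=\tau^2$, write $c_i=c'_i+c''_i$ with $c'_i=c_{\min(i,k_1)}=O(1)$. The part $c'$ contributes $O(N)$ to $\Sigma'-\Sigma$. By Lemma~\ref{lem:var}, its contribution to $Y$ has variance $O(N)$.

For the part $c''$ we use~\eqref{eq:parts}. Since $g_i\le g_{i-1}$, we have $1-q_i\ge1/g_i\ge c/\nu_i$. By Lemma~\ref{lem:tail} with $p=i$, we have $\|\ell_i\|_2\le C\Lambda\nu_i^{1/3}$ for $k_1\le i\le k$. With probability at least $1-N^{-50}$, all these $\ell_i$ are at most $\Lambda^2N^{1/3}$. The contribution of $c''$ to $\Sigma'-\Sigma$ is then at most
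\[
C\Lambda^2N^{1/3}\sum_{i<k}N/\nu_i\le C\Lambda^3N^{4/3}=o(\Sigma).
\]
Group the indices dyadically according to $\nu_i$ and use~\eqref{eq:deg}. The contribution of $c''$ to $Y$ has standard deviation at most
\[
C\Lambda\sum_{k_1<i<k}\nu_i^{1/3}(\mu_i-\mu_{i-1})\le C\Lambda N\nu_k^{-2/3}=o(\sqrt\Sigma).
\]

\emph{Regime (C).} By~\eqref{eq:parts} and Lemma~\ref{lem:var}, each of $\Sigma$, $\Sigma'$, $\Var Y$ and $\sigma_k^2$ is at most $C\sum_{i<k}\bar c_i\le CkN/\nu_k$. This is $o(j\sigma_k^2)$, because $j\sigma_k^2\asymp jw_kN/\nu_k$.
\end{proof}

\subsection{Locating the main terms}

\begin{lemma}\label{lem:loc}
Let $m\to\infty$ with $m\le(1-\epsilon)n\log n$, and put $k^*=\lceil m/\log m\rceil$. For each fixed $\epsilon'>0$,
\[
\sum_{|k/k^*-1|>\epsilon'}\ \inf_uu^{-m}t_k(u)=o(D_{n,m}).
\]
\end{lemma}

\begin{proof}
Coefficientwise, $t_k\le v_k^n/k!\le(1-ku)^{-n}/k!$. So the infimum is at most $\beta(n)k^m/k!$, where $\beta(n)=(m+n)^{m+n}m^{-m}n^{-n}$. The sequence $k^m/k!$ is log-concave. Its value at $xk^*$ is $e^{m(\log x-x+1+o(1))}$ times its value at $k^*$. It therefore suffices to prove $[u^m]t_k\ge e^{-o(m)}\beta(n)k^m/k!$ for $k=k^*$.

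For this $k$ we have $j\ge\epsilon n/2$ and $m/j=O(\log m)$. Coefficientwise, $t_k\ge v_k^j/k!$. In a uniform weak composition of $m$ into $j$ parts, a given part is at least $d$ with probability at most $(m/(m+j-1))^d$. So at least half of the compositions have all parts below $\log^3m$. Each of these contributes at least $k^m\exp(-m\log^3m/k)=k^me^{-o(m)}$ to $[u^m]v_k^j$. Finally,
\[
\binom{m+j-1}m=m^{O(1)}\beta(j),\qquad0\le\log\frac{\beta(n)}{\beta(j)}\le k\log(1+m/j)=o(m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $m\le0.9\,n\log n$. By Lemma~\ref{lem:loc} and Theorem~\ref{thm:a}, we may keep only the terms $k\sim m/\log m$, both in Lemma~\ref{lem:exact} and in the claimed formula. Then $k=o(m)$ and $j\ge n/20$. If instead $m>0.9\,n\log n$, a nonzero term has $k\ge m/n\ge\frac13\log m$. In both cases $k\to\infty$.

It remains to show, along any sequence of such triples $(n,m,k)$ with $m\le m_k$, that
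\begin{equation}\label{eq:term}
[u^m]t_k\sim\gamma(s_k^2(u_k))\,\Phi_k(u_k).
\end{equation}
We pass to subsequences freely. By Theorem~\ref{thm:a}, $\Phi_k(u_k)\sim u_k^{-m}t_k(u_k)\sim\inf_uu^{-m}t_k(u)$. For $m<m_k$, let $u$ be the exact minimiser. Then $\EE M=m$ and $[u^m]t_k=u^{-m}t_k(u)\PP(M=m)$.

\emph{Step 1: one of the three regimes holds.} Otherwise $k<N$, $\nu_k>N^{0.6}$ and $jw_k=O(k)$. By~\eqref{eq:parts},
\[
m\le jw_k+\sum_{i<k}\mu_i\le O(k)+\min\Bigl(k(2w_k+1),\ 2N\log\frac N{N-k}\Bigr).
\]
In the first case above, $j\ge n/20$ gives $w_k=O(1)$. So $m=O(k)$, a contradiction. In the second case, either $k\le0.95N$ and $m=O(n)$, or $N\le n/0.95$ and $m\le(0.8+o(1))N\log N$. Both contradict $m>0.9\,n\log n$.

\emph{Step 2: $s\to\infty$.} Lemma~\ref{lem:llt} gives $\PP(M=m)\sim\gamma(s^2)$. We must still compare $s$ with $s_k(u_k)$. The function $t\mapsto\EE e^{t(M-m)}$ is convex and minimal at $0$. By Lemma~\ref{lem:llt} and Fatou's lemma, it is at least $e^{\epsilon^2/2}-o(1)$ at $t=\pm\epsilon/s$. Hence $\log(u_k/u)=o(1/s)$.

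By the third moment bound, the derivative of $\log\tau_i^2$ in $\log u$ is $O(1+\tau_i)$, and likewise for $\sigma_k$. Property~(3) now gives $s_k(u_k)\sim s$, and~\eqref{eq:term} follows.

\emph{Step 3: $s$ bounded, or $m=m_k$.} If $s$ is bounded, we are in regime (A) and $N=O(1/n)$. We have
\[
\prod_{i<k}\delta_i\le a_k\le\prod_{i<k}v_i,\qquad1-\frac Ni\le\frac{\delta_i}{v_i},\qquad v_i=i!\,u^i\sum_{d\le i}\frac{N^d}{d!}.
\]
So $t_k(u)\sim k!^j\sfa(k-1)\,u^{m_k}e^{nN}$, uniformly for $N=O(1/n)$. Thus $m_k-M$ converges, with its moments, to a Poisson variable whose mean must be $z'=m_k-m$. Hence $\PP(M=m)\to\gamma(z')$.

The same estimate and convexity give $n/u_k\to z'$, so that $s_k^2(u_k)\to z'$. This also applies when $z'=0$, where the infimum is the leading coefficient. So~\eqref{eq:term} holds again.
\end{proof}

\section{Closed forms and behaviour of some parameters}\label{sec:closed}

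We now prove Theorem~\ref{thm:closed}.

\subsection{Few edges}

\begin{proof}[Proof of (d)]
In Lemma~\ref{lem:exact}, $j$ counts the non-fixed points of a uniform permutation of the sources. The number of sources therefore exceeds $j$ by a nonnegative variable of mean $1$. Lemma~\ref{lem:loc} concludes.
\end{proof}

\begin{proof}[Proof of (a)]
For fixed $m$, the coefficient $[u^m]t_k$ lies between $\binom{n-k}mk^m/k!$ and $\binom{m+n-1}mk^m/k!$. Dobi\'nski's formula $\mathrm{Bell}_m=e^{-1}\sum_kk^m/k!$ gives the result.

Now let $m\to\infty$ and $k\sim m/\log m$. At the minimiser, $m=jw_k+O(k(1+w_k))$, so $k/g_k=w_k\sim m/n$. Thus $x=ku\sim m/(m+n)$ stays away from $1/2$, and $s^2\sim m(m+n)/n$. Expanding the falling factorials gives
\[
\log v_k=-\log(1-x)-\frac{x^2}{k(1-x)^2}+O(x^2/k^2).
\]
Together with~\eqref{eq:abel}, this gives, near the minimiser,
\[
u^{-m}t_k\sim\Bigl(1-\frac mn\Bigr)\frac{k^m}{k!}\,x^{-m}(1-x)^{-n}\exp\Bigl(-\frac{nx^2}{k(1-x)^2}\Bigr).
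\]
As functions of $\log x$, the last exponent has derivative $O(\log m)$, while $\log(x^{-m}(1-x)^{-n})$ has second derivative of order $m$. So we may evaluate at $x=m/(m+n)$. By~\eqref{eq:term} and Stirling's formula,
\[
[u^m]t_k\sim\Bigl(1-\frac mn\Bigr)\binom{m+n-1}m\frac{k^m}{k!}\,e^{-m^2/(nk)} .
\]
The weights $k^m/k!$ have their mode at $m/\varpi+O(1)$, and their relative mass at distance more than $m^{2/3}$ from it is smaller than every power of $1/m$. Within that distance, $m^2/(nk)=m\varpi/n+o(1)$. Since $e^{-m\varpi/n}\ge1/m$ and $d_j/j!\to e^{-1}$, Dobi\'nski's formula concludes.
\end{proof}

\subsection{Many edges}

\begin{proof}[Proof of (b)]
We have $\mu_i=(i-N)_++O(1+\sqrt N)$. For fixed $j$ and $N\le2n$, equations~\eqref{eq:parts} and~\eqref{eq:tail} then give $\EE M=\frac12(n-N)_+^2+O(n^{3/2})$. So the minimiser has $N/n\to q$, and we are in regime (A).

Let $u$ be the minimiser for $k=n$, taking $N=n^{-2}$ if $m=\binom n2$. Since $a_{i+1}\ge\delta_ia_i$,
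\[
t_{n-j}(u)/t_n(u)\le\prod_{i=n-j}^{n-1}v_{n-j}/\delta_i .
\]
We use $v_i/v_{i-1}\ge i/N$, $g_i\le N+1$, and $g_i\le i/(i-N)$ for $i>N$. For $j\le(n-N)/2$, the product is at most $C^j(2N/(n+N))^{\binom j2}$, and Lemma~\ref{lem:llt} gives $\PP(M=m)\le C\gamma(N(n-N))$. For larger $j$, the product is at most $e^{-cn^2}$. So the ratios $[u^m]t_{n-j}/[u^m]t_n$ are dominated by a summable sequence. If $q=0$, their sum over $j\ge2$ tends to $0$, and we are done since $d_1=0$.

If $q>0$, Theorem~\ref{thm:a} gives $a_{i+1}/a_i\sim\delta_i\lambda(q)\sim v_i/\rho(q)$ whenever $i=n-O(1)$ and $N\sim qn$. Hence $t_{n-j}/t_n\to\rho^jq^{\binom j2}$ at both minimisers, and the two variances are equivalent. Equation~\eqref{eq:term} concludes.
\end{proof}

\begin{proof}[Proof of (c)]
For bounded $N$, equation~\eqref{eq:far} gives
\[
a_{k+1}/a_k=k!\,u^ke^N\bigl(1-N/(2k)+O(k^{-2})\bigr).
\]
Therefore, locally uniformly in $N\ge0$,
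\[
N^{\binom n2}a_n=\mathcal C(N)\,\sfa(n-1)\,e^{Nn}n^{-N/2}\bigl(1+O(1/n)\bigr).
\]
The left side is a polynomial in $N$ with constant term $\sfa(n-1)$. So $\mathcal C$ is continuous and $\mathcal C(0)=1$.

For $1\le z=O(n)$, convexity shows that the minimiser of $u^{-m}a_n$ has $N\sim z/n$. The minimum is equivalent to
\[
\mathcal C(z/n)\sfa(n-1)\Bigl(\frac{e(n-\frac12\log n)}z\Bigr)^z\sim\mathcal C(z/n)\sfa(n-1)\Bigl(\frac{en}z\Bigr)^zn^{-z/(2n)}.
\]
By (b), $D_{n,m}$ is equivalent to $\gamma(z)$ times this quantity, which is the stated formula. For $z=0$ it is immediate.

The bounds in the proof of (b), taken at $u=1$, give $D_n\sim a_n(1)$. This is~\eqref{eq:PV}, with $c_0=e\,\mathcal C(1)$. It follows that $D_{n,m}/D_n\sim e^{-n}n^z/z!$ uniformly for $|z-n|\le n^{2/3}$. This range carries Poisson mass $1-o(1)$, which proves the convergence in total variation.
\end{proof}

\section{Conclusion and perspectives}

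We have obtained an equivalent of $D_{n,m}$ for every number of edges. This answers the enumeration question of~\cite{PV} for simple DOAGs, and Theorem~\ref{thm:closed}(c) gives the limit law of the number of edges.

\subsection*{Perspectives}

\paragraph{On the formula}
Between the ranges of Theorem~\ref{thm:closed}(a) and (b), we leave the answer as a sum over $k$ and do not reduce it to one term. For bounded $1/u$, the factor $K(u)$ is a limit for which we know no closed form, as is the case for $c_0$. The factor $1-m/n$ in (a) vanishes at $m=n$, where the dominant paths begin to follow the axis. The Airy estimates of~\cite{DPRRW} for the zeros of $F$ should make this window explicit, together with the stretched exponential contained in $\prod_i\lambda(q_i)$.

\paragraph{Variants}
We have not treated DOAGs with a single source, nor the multigraph model proposed in~\cite{PV}. For the latter, Lemma~\ref{lem:exact} holds with $v_i=1/(1-iu)$, so the same encoding is available.

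\end{document}
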